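\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{esint, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Discrete approximations to the double-obstacle problem]
{An elementary proof of convergence of the discrete approximations
to the double-obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Codenotti, Lewicka and Manfredi proved that the solutions of a discrete
min-max problem, arising from tug-of-war games with noise, converge
uniformly to the unique viscosity solution of the double-obstacle problem
for the $p$-Laplacian, $p\in[2,\infty)$. We give a short, self-contained
proof of this theorem, including uniqueness, for data that need only be
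continuous. It uses no probability, no weak solutions, and neither the
theorem on sums nor Alexandrov's theorem. The main step is a blow-up at the
maximum point of the doubled variables, which reduces the comparison
principle to the Dirichlet problem for the ordinary Laplacian in a ball.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of the double-obstacle problem for
the operator:
$$\Delta_p u = \mathrm{div}\big(|\nabla u|^{p-2}\nabla u\big), \qquad p\in[2,\infty).$$
Throughout, $\Omega\subset\R^N$ is a bounded open set with Lipschitz
boundary. For a boundary datum $F$, a lower obstacle $\Psi_1$ and an upper
obstacle $\Psi_2$, the problem reads:
\begin{equation}\label{obst}
\begin{cases}
-\Delta_p u\geq 0 & \mbox{ in } \{x\in\Omega;~ u(x)<\Psi_2(x)\}\\
-\Delta_p u\leq 0 & \mbox{ in } \{x\in\Omega;~ u(x)>\Psi_1(x)\}\\
\Psi_1\leq u\leq\Psi_2 & \mbox{ in } \Omega\\
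u=F & \mbox{ on } \partial\Omega.
\end{cases}
\end{equation}
Solutions are understood as in the paper of Codenotti, Lewicka and Manfredi
\cite{CLM}:

\begin{definition}\label{viscsol}
A viscosity solution of (\ref{obst}) is a function
$u\in\mathcal{C}(\bar\Omega)$ with the following three properties:
\begin{itemize}
\item[(i)] $\Psi_1\leq u\leq\Psi_2$ in $\Omega$, and $u=F$ on $\partial\Omega$.
\item[(ii)] If $x_0\in\Omega$ and $u(x_0)>\Psi_1(x_0)$, then
$\Delta_p\phi(x_0)\geq 0$ for all $\phi\in\mathcal{C}^2(\Omega)$ with:
$$\phi(x_0)=u(x_0),\quad \phi>u \mbox{ in } \Omega\setminus\{x_0\},\quad \nabla\phi(x_0)\neq 0.$$
\item[(iii)] If $x_0\in\Omega$ and $u(x_0)<\Psi_2(x_0)$, then
$\Delta_p\phi(x_0)\leq 0$ for all $\phi\in\mathcal{C}^2(\Omega)$ with:
$$\phi(x_0)=u(x_0),\quad \phi<u \mbox{ in } \Omega\setminus\{x_0\},\quad \nabla\phi(x_0)\neq 0.$$
\end{itemize}
\end{definition}

To describe the approximation, fix $\bar\epsilon_0>0$ and put:
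$$X=\{x\in\R^N;~\mathrm{dist}(x,\Omega)<\bar\epsilon_0\},\qquad \Gamma=X\setminus\Omega.$$
For $\alpha\in[0,1)$, $\beta=1-\alpha$, $\epsilon\in(0,\bar\epsilon_0)$ and
a bounded Borel function $v:X\to\R$, consider the following average over
open balls:
$$\M_\epsilon v(x)=\frac{\alpha}{2}\sup_{B_\epsilon(x)}v+\frac{\alpha}{2}\inf_{B_\epsilon(x)}v
+\beta\fint_{B_\epsilon(x)}v,\qquad x\in\Omega.$$
The discrete problem is uniquely solvable \cite[Theorem 1.2]{CLM}. We
include a short proof, so that nothing needs to be quoted from that paper.

\begin{theorem}\label{discrete}
Let $\alpha,\beta,\epsilon$ be as above. Suppose that $F,\Psi_1,\Psi_2$ are
bounded and Borel, with $\Psi_1\leq\Psi_2$ in $X$ and
$\Psi_1\leq F\leq\Psi_2$ in $\Gamma$. Then exactly one Borel function
$u_\epsilon:X\to\R$ solves:
\begin{equation}\label{minmax}
u_\epsilon=
\begin{cases}
\max\big\{\Psi_1,\min\{\Psi_2,\M_\epsilon u_\epsilon\}\big\} & \mbox{ in } \Omega,\\
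F & \mbox{ in } \Gamma.
\end{cases}
\end{equation}
\end{theorem}

Our goal is a simple proof of the main result of \cite{CLM}, which is stated
there for Lipschitz data:

\begin{theorem}\label{main}
Given $p\in[2,\infty)$, set:
$$\alpha=\frac{p-2}{p+N},\qquad \beta=\frac{2+N}{p+N}.$$
Suppose that $F,\Psi_1,\Psi_2:\R^N\to\R$ are bounded and continuous, and that:
$$\Psi_1\leq\Psi_2\quad\mbox{ in }\bar\Omega,\qquad\qquad
\Psi_1\leq F\leq\Psi_2\quad\mbox{ in }\R^N\setminus\Omega.$$
Then (\ref{obst}) has exactly one viscosity solution $u$, and the solutions
$u_\epsilon$ of (\ref{minmax}) converge to $u$ uniformly in $\bar\Omega$ as
$\epsilon\to 0$.
\end{theorem}

Section \ref{sec2} contains the proof of Theorem \ref{discrete}. In section
\ref{sec3} we deduce Theorem \ref{main} from a comparison principle, which is
proved in section \ref{sec4}. Besides calculus, we use the contraction
principle, the Ascoli-Arzel\`a theorem, and one fact about differential
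equations: every continuous function on the unit sphere extends to a function
which is continuous in the closed unit ball and harmonic inside (the Poisson
integral, \cite[Theorem 2.6]{GT}).

\medskip

The proof in \cite{CLM} rests on two substantial inputs. Compactness of
$\{u_\epsilon\}$ comes from the oscillation estimates of Lewicka and Manfredi
\cite{LM}, obtained as in \cite{MPR} through game strategies and exit times.
Uniqueness comes from the equivalence of viscosity and weak supersolutions
\cite{JLM, L} and from Farnana's variational theory \cite{farn}.

The closest later work is that of del Teso, Manfredi and Parviainen
\cite{dTMP}. For the problem without obstacles, they replaced the first input
by the method of Barles and Souganidis \cite{BS}; see \cite{dTRR} for a
recent refinement of that method. They first study generalized boundary
conditions to obtain convergence in $\mathcal{C}^2$ domains, and then pass to
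Lipschitz domains by means of barriers on annuli. The comparison principle is
still quoted from \cite{JLM, LM}. The proofs of that principle known to us
\cite{JLM, BB, KK}, including the short route through weak solutions due to
Julin and Juutinen \cite{JJ}, depend on Alexandrov's theorem, directly or
through the theorem on sums \cite{CIL}. For $p=\infty$, Armstrong and Smart
\cite{AS} found an elementary proof based on comparison with cones.

Here both inputs are removed. No oscillation estimate for $u_\epsilon$ is
needed, and the boundary condition follows from one barrier inequality applied
to the limit, without iteration. The step which we believe to be new is Lemma
\ref{key}. At a maximum point of the doubled variables, the subsolution and
the supersolution have a common slope $q$, and their second order blow-ups are
separated by a Lipschitz function. If $q\neq 0$, the blown-up equation is
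Laplace's equation up to a linear change of variables. The harmonic extension
of the separating function, plus a quadratic, is then a test function for one
of the two.

The remaining ideas are borrowed. Half-relaxed limits come from
\cite{BP, BS}, the expansion of $\M_\epsilon$ from \cite{MPR0}, and the use of
radial barriers at a Lipschitz boundary from \cite{MPR, dTMP}. The exponential
change of the unknown, and the treatment of the case $q=0$ by translations and
the strong maximum principle, follow Barles and Busca \cite{BB}. Blowing up to
a linear equation is a familiar device in regularity theory, see \cite{S}.
Weighted supremum norms, which replace in section \ref{sec2} the Perron
iteration of \cite{LPS, LM, CLM}, are standard in dynamic programming
\cite{BT}.

\section{The min-max problem: a proof of Theorem \ref{discrete}}\label{sec2}

Let $\mathcal{B}$ be the set of bounded Borel functions on $X$ that equal $F$
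in $\Gamma$. Any Borel solution of (\ref{minmax}) lies between $\Psi_1$ and
$\Psi_2$, so it belongs to $\mathcal{B}$. For $v\in\mathcal{B}$, let $Tv$ be
the right hand side of (\ref{minmax}) with $v$ in place of $u_\epsilon$. The
three terms of $\M_\epsilon v$ are, in order, lower semicontinuous, upper
semicontinuous and continuous. Hence $Tv\in\mathcal{B}$.

Take $\zeta\in\R^N$ so large that
$\beta\fint_{B_\epsilon(0)}e^{\langle\zeta,z\rangle}\,\mathrm{d}z\geq 2$, and set:
$$\omega(x)=C-e^{\langle\zeta,x\rangle},\qquad\mbox{where }~ C=1+\sup_{x\in X}e^{\langle\zeta,x\rangle}.$$
Then $1\leq\omega\leq C$ in $X$. With
$\gamma=1-C^{-1}\inf_{x\in\Omega}e^{\langle\zeta,x\rangle}<1$, we have:
$$\forall x\in\Omega\qquad \alpha\sup_{B_\epsilon(x)}\omega+\beta\fint_{B_\epsilon(x)}\omega
\leq C-2e^{\langle\zeta,x\rangle}\leq\gamma\,\omega(x).$$
So if $v,\tilde v\in\mathcal{B}$ and $|v-\tilde v|\leq t\omega$ in $X$, then
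$|Tv-T\tilde v|\leq|\M_\epsilon v-\M_\epsilon\tilde v|\leq\gamma t\omega$ in
$\Omega$. Thus $T$ is a contraction of $\mathcal{B}$ in the complete metric
$\sup_X\big(|v-\tilde v|/\omega\big)$, and it has exactly one fixed point.
\qed

\section{Passing to the limit: a proof of Theorem \ref{main}}\label{sec3}

For $q\neq 0$, and at points where $\nabla\phi\neq 0$, we write:
$$A(q)=\mathrm{Id}+(p-2)\frac{q\otimes q}{|q|^2},\qquad
L\phi=\tr\big(A(\nabla\phi)\nabla^2\phi\big)=|\nabla\phi|^{2-p}\Delta_p\phi.$$
We call $u$ a \emph{subsolution at $x_0$} if $L\phi(x_0)\geq 0$ whenever $\phi$
is $\mathcal{C}^2$ near $x_0$, $\nabla\phi(x_0)\neq 0$, and $u-\phi$ has a
local maximum at $x_0$. We call $v$ a \emph{supersolution at $x_0$} if $-v$ is
a subsolution at $x_0$.

For $u\in\mathcal{C}(\bar\Omega)$, Definition \ref{viscsol} (ii) holds if and
only if $u$ is a subsolution at each point of $\Omega$ where $u>\Psi_1$.
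Indeed, a local test function $\phi$, normalized by $\phi(x_0)=u(x_0)$, may be
replaced by:
$$\chi\cdot\big(\phi+|x-x_0|^4\big)+(1-\chi)\big(1+\max_{\bar\Omega}u\big),$$
where $0\leq\chi\leq 1$ is a smooth cut-off function with small support, equal
to $1$ near $x_0$. The new function is admissible in (ii) and has the same
first and second derivatives at $x_0$. Likewise, (iii) says that $u$ is a
supersolution at each point of $\Omega$ where $u<\Psi_2$.

\medskip

The following barrier estimate will give both the boundary condition and the
strong maximum principle.

\begin{lemma}\label{barrier}
Let $\kappa\in(0,1)$, $m<M$ and $r=|x_0-z|>0$. Suppose that $u$ is upper
semicontinuous in $\bar B_{2r}(z)$, that it is a subsolution at each point of
$B_{2r}(z)$ where $u>m$, and that:
$$u\leq M\quad\mbox{ in }\bar B_{2r}(z),\qquad\qquad u\leq m\quad\mbox{ in }\bar B_{\kappa r}(z).$$
Then $u(x_0)\leq M-\theta(M-m)$, where
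$\theta=\frac{1-2^{-N}}{\kappa^{-N}-2^{-N}}>0$.
\end{lemma}

\begin{proof}
In the annulus $\kappa r\leq|x-z|\leq 2r$, consider:
$$\phi(x)=M-(M-m)\frac{|x-z|^{-N}-(2r)^{-N}}{(\kappa r)^{-N}-(2r)^{-N}}.$$
We have $u\leq\phi$ on both boundary spheres. Inside, $\phi\geq m$,
$\nabla\phi\neq 0$ and $L\phi<0$, because:
$$L\big(|x|^{-N}\big)=N\big((p-1)(N+1)-(N-1)\big)|x|^{-N-2}>0.$$
A positive maximum of $u-\phi$ would be attained at an interior point where
$u>m$, giving $L\phi\geq 0$ there. Hence $u(x_0)\leq\phi(x_0)=M-\theta(M-m)$.
\end{proof}

In the setting of Theorem \ref{main}, define for $x\in X$:
$$\bar u(x)=\limsup_{\epsilon\to 0,~y\to x}u_\epsilon(y),\qquad
\underline u(x)=\liminf_{\epsilon\to 0,~y\to x}u_\epsilon(y).$$
The function $\bar u$ is upper semicontinuous and $\underline u$ is lower
semicontinuous. By (\ref{minmax}) and the continuity of the data,
$\Psi_1\leq\underline u\leq\bar u\leq\Psi_2$ in $X$, and
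$\underline u=\bar u=F$ in $X\setminus\bar\Omega$.

\begin{lemma}\label{limit}
The function $\bar u$ is a subsolution at each point of $\Omega$ where
$\bar u>\Psi_1$. Moreover, $\bar u\leq F$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
{\bf 1.} We prove a little more, namely that $\bar u$ is a subsolution at each
$x_0\in X$ such that:
\begin{equation}\label{active}
\bar u(x_0)>\Psi_1(x_0),\qquad\mbox{and either }~x_0\in\Omega~\mbox{ or }~\bar u(x_0)>F(x_0).
\end{equation}
Let $\phi$ be a test function at $x_0$. After adding $|x-x_0|^4$ to $\phi$, we
may assume that $x_0$ is the only maximum point of $\bar u-\phi$ in a closed
ball $B\subset X$ centered at $x_0$. Take $\epsilon_n\to 0$ and $y_n\to x_0$
such that $u_n(y_n)\to\bar u(x_0)$, where $u_n=u_{\epsilon_n}$. Choose
$x_n\in B$ with:
\begin{equation}\label{almost}
u_n-\phi\leq(u_n-\phi)(x_n)+\epsilon_n^3\qquad\mbox{ in } B.
\end{equation}
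Evaluating at $y_n$ gives $\liminf\,(u_n-\phi)(x_n)\geq(\bar u-\phi)(x_0)$, so
every limit point of $\{x_n\}$ maximizes $\bar u-\phi$ in $B$. Therefore
$x_n\to x_0$ and $u_n(x_n)\to\bar u(x_0)$.

Since $u_n=F$ in $\Gamma$, it follows from (\ref{active}) that $x_n\in\Omega$
and $u_n(x_n)>\Psi_1(x_n)$ for large $n$. Then (\ref{minmax}) yields
$u_n(x_n)\leq\M_{\epsilon_n}u_n(x_n)$. The average $\M_{\epsilon_n}$ is
monotone and commutes with adding constants, so (\ref{almost}) implies:
$$-\epsilon_n^3\leq\M_{\epsilon_n}\phi(x_n)-\phi(x_n).$$
Let $x_n+\epsilon_ne_n$ be a maximum point of $\phi$ in
$\bar B_{\epsilon_n}(x_n)$. The quotients
$(\phi(x_n+\epsilon_ne)-\phi(x_n))/\epsilon_n$ converge to
$\langle\nabla\phi(x_0),e\rangle$ uniformly in $|e|\leq 1$, so
$e_n\to\nabla\phi(x_0)/|\nabla\phi(x_0)|$. We bound the infimum of $\phi$ by
its value at $x_n-\epsilon_ne_n$ and use Taylor's formula:
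\begin{equation*}
\begin{split}
-\epsilon_n^3 &\leq\frac{\alpha}{2}\big(\phi(x_n+\epsilon_ne_n)+\phi(x_n-\epsilon_ne_n)\big)
+\beta\fint_{B_{\epsilon_n}(x_n)}\phi~-\phi(x_n)\\
&=\frac{\epsilon_n^2}{2}\Big(\alpha\big\langle\nabla^2\phi(x_0)e_n,e_n\big\rangle
+\frac{\beta}{N+2}\Delta\phi(x_0)\Big)+o(\epsilon_n^2)\\
&=\frac{\epsilon_n^2}{2(p+N)}L\phi(x_0)+o(\epsilon_n^2).
\end{split}
\end{equation*}
Thus $L\phi(x_0)\geq 0$.

\smallskip

{\bf 2.} Suppose that $F(x_0)<m<\bar u(x_0)$ for some $x_0\in\partial\Omega$.
In a neighbourhood of $x_0$ we have $F<m$ and $\Psi_1<m$. By Step 1, $\bar u$
is a subsolution at each point of this neighbourhood where $\bar u>m$.

Being Lipschitz, $\Omega$ has an exterior cone at $x_0$. Hence there are
$\kappa\in(0,1)$ and $z_n\to x_0$ with:
\begin{equation}\label{cork}
\bar B_{\kappa r_n}(z_n)\cap\bar\Omega=\emptyset,\qquad\mbox{where }~r_n=|x_0-z_n|.
\end{equation}
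For large $n$ we have $\bar u=F<m$ in these balls. Let $M_n$ be the maximum of
$\bar u$ in $\bar B_{2r_n}(z_n)$. Then $M_n\geq\bar u(x_0)>m$, and Lemma
\ref{barrier} gives:
$$\bar u(x_0)\leq M_n-\theta(M_n-m),$$
with $\theta>0$ independent of $n$. By upper semicontinuity
$M_n\to\bar u(x_0)$, so $\bar u(x_0)\leq m$, which is a contradiction.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Since $\Psi_1\leq\Psi_2$, we have
$\max\{\Psi_1,\min\{\Psi_2,t\}\}=\min\{\Psi_2,\max\{\Psi_1,t\}\}$ for all
$t\in\R$. Therefore $-u_\epsilon$ solves (\ref{minmax}) with the boundary datum
$-F$, the lower obstacle $-\Psi_2$ and the upper obstacle $-\Psi_1$. Lemma
\ref{limit}, applied to these data, shows that $\underline u$ is a
supersolution at each point of $\Omega$ where $\underline u<\Psi_2$, and that
$\underline u\geq F$ on $\partial\Omega$.

Theorem \ref{comparison} below now gives $\bar u\leq\underline u$ in
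$\bar\Omega$. Hence $u=\bar u=\underline u$ is continuous in $\bar\Omega$, and
it is a viscosity solution of (\ref{obst}). Whenever $\epsilon_n\to 0$ and
$x_n\to x$ in $\bar\Omega$, both $u_{\epsilon_n}(x_n)$ and $u(x_n)$ tend to
$u(x)$. By compactness of $\bar\Omega$, this means that $u_\epsilon\to u$
uniformly. Finally, Theorem \ref{comparison} applies to any two viscosity
solutions, in either order, so they coincide.
\qed

\section{The comparison principle for the double-obstacle problem (\ref{obst})}\label{sec4}

In this section $u,v:\bar\Omega\to\R$ are bounded functions such that:
\begin{itemize}
\item[(a)] $u$ is upper semicontinuous, $u\leq\Psi_2$, and $u$ is a subsolution
at each point of $\Omega$ where $u>\Psi_1$;
\item[(b)] $v$ is lower semicontinuous, $v\geq\Psi_1$, and $v$ is a
supersolution at each point of $\Omega$ where $v<\Psi_2$.
\end{itemize}

\begin{theorem}\label{comparison}
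Let $\Psi_1,\Psi_2\in\mathcal{C}(\bar\Omega)$ and assume (a), (b). If $u\leq v$
on $\partial\Omega$, then $u\leq v$ in $\bar\Omega$.
\end{theorem}

We call a pair $(x,y)$ \emph{free} if $x,y\in\Omega$, $u(x)>\Psi_1(x)$ and
$v(y)<\Psi_2(y)$. Given $\lambda,K>0$ and $a\in\R^N$, we set:
$$w=\frac{e^{\lambda u}-1}{\lambda},\qquad
\Phi_a(x,y)=w(x)-v(y)-K|x-y-a|^2\quad\mbox{ for } x,y\in\bar\Omega.$$

\begin{lemma}\label{key}
If $\Phi_a$ attains its maximum at a free pair $(x_0,y_0)$, then $x_0-y_0=a$.
\end{lemma}

\begin{proof}
{\bf 1.} We first check that $w$ is a strict subsolution. Let $x\in\Omega$
satisfy $u(x)>\Psi_1(x)$, and let $w-\phi$ have a local maximum at $x$, where
$\phi$ is $\mathcal{C}^2$ near $x$ and $\nabla\phi(x)\neq 0$. We may assume
that $\phi(x)=w(x)$. Then $\psi=\lambda^{-1}\log(1+\lambda\phi)$ touches $u$
from above at $x$, so at this point:
$$0\leq e^{\lambda u}L\psi=L\phi-(p-1)\lambda e^{-\lambda u}|\nabla\phi|^2.$$
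Consequently:
\begin{equation}\label{strict}
L\phi(x)\geq c\,|\nabla\phi(x)|^2,\qquad\mbox{where }~c=(p-1)\lambda e^{-\lambda\sup u}>0.
\end{equation}

\smallskip

{\bf 2.} Suppose that $q=2K(x_0-y_0-a)\neq 0$. The matrix $A=A(q)$ is symmetric
and positive definite, so
$E=\{\xi\in\R^N;~\langle A^{-1}\xi,\xi\rangle<1\}$ is an ellipsoid. For small
$r>0$ and $\xi\in\bar E$, define:
\begin{equation*}
\begin{split}
W_r(\xi)&=r^{-2}\big(w(x_0+r\xi)-w(x_0)-r\langle q,\xi\rangle\big),\\
V_r(\xi)&=r^{-2}\big(v(y_0+r\xi)-v(y_0)-r\langle q,\xi\rangle\big).
\end{split}
\end{equation*}
After expanding the square, the inequality
$\Phi_a(x_0+r\xi,y_0+r\eta)\leq\Phi_a(x_0,y_0)$ becomes:
$$\forall\xi,\eta\in\bar E\qquad W_r(\xi)\leq V_r(\eta)+K|\xi-\eta|^2.$$
Let $g_r(\xi)$ be the infimum of the right hand side over $\eta\in\bar E$. Then:
\begin{equation}\label{sandwich}
W_r\leq g_r\leq V_r\quad\mbox{ in }\bar E,\qquad\qquad W_r(0)=g_r(0)=V_r(0)=0.
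\end{equation}
Each $g_r$ is Lipschitz with constant $2K\,\mathrm{diam}\,E$, as an infimum of
such functions. By the Ascoli-Arzel\`a theorem, there is a sequence $r_n\to 0$
such that $g_{r_n}$ converges uniformly to some $g\in\mathcal{C}(\bar E)$.

The map $A^{1/2}$ takes the unit ball onto $E$, and in the new variables
$\tr(A\nabla^2\,\cdot\,)$ is the Laplacian. The Poisson integral thus provides
$h_0\in\mathcal{C}(\bar E)\cap\mathcal{C}^2(E)$ with $\tr(A\nabla^2h_0)=0$ in
$E$ and $h_0=g$ on $\partial E$. Fix a number $s\neq 2Nh_0(0)$ such that:
\begin{equation}\label{s}
0<s<c|q|^2.
\end{equation}
The function
$h(\xi)=h_0(\xi)+\frac{s}{2N}\big(\langle A^{-1}\xi,\xi\rangle-1\big)$ satisfies:
$$\tr(A\nabla^2h)=s\quad\mbox{ in } E,\qquad h=g\quad\mbox{ on }\partial E,\qquad h(0)\neq 0.$$

\smallskip

{\bf 3.} Assume that $h(0)<0$. Let $\xi_n$ be a maximum point of the upper
semicontinuous function $W_{r_n}-h$ in $\bar E$. Passing to a subsequence, we
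have $\xi_n\to\xi\in\bar E$. By (\ref{sandwich}):
\begin{equation}\label{touch}
0<-h(0)\leq(W_{r_n}-h)(\xi_n)\leq(g_{r_n}-h)(\xi_n).
\end{equation}
In the limit $g(\xi)>h(\xi)$, so $\xi$ lies in the open set $E$. Put
$x_n=x_0+r_n\xi_n$. The numbers $W_{r_n}(\xi_n)$ are bounded by (\ref{touch}),
so $w(x_n)\to w(x_0)$, and hence $u(x_n)\to u(x_0)$. For large $n$ we thus have
$x_n\in\Omega$ and $u(x_n)>\Psi_1(x_n)$, and $w-\phi_n$ has a local maximum at
$x_n$, where:
$$\phi_n(x)=\langle q,x\rangle+r_n^2\,h\Big(\frac{x-x_0}{r_n}\Big).$$
Moreover:
$$\nabla\phi_n(x_n)=q+r_n\nabla h(\xi_n)\to q\neq 0,\qquad
\nabla^2\phi_n(x_n)=\nabla^2h(\xi_n)\to\nabla^2h(\xi).$$
Therefore $L\phi_n(x_n)\to\tr(A\nabla^2h(\xi))=s$. Now (\ref{strict}) yields
$s\geq c|q|^2$, contrary to (\ref{s}).

If $h(0)>0$, let $\xi_n$ be a minimum point of $V_{r_n}-h$ in $\bar E$. In
place of (\ref{touch}) we get:
$$(g_{r_n}-h)(\xi_n)\leq(V_{r_n}-h)(\xi_n)\leq-h(0)<0.$$
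As before, a subsequence of $\{\xi_n\}$ converges to a point of $E$, and for
large $n$ the points $y_n=y_0+r_n\xi_n$ belong to $\Omega$ and satisfy
$v(y_n)<\Psi_2(y_n)$. Define $\phi_n$ with $y_0$ in place of $x_0$. Then
$v-\phi_n$ has a local minimum at $y_n$, so (b) gives
$s=\lim L\phi_n(y_n)\leq 0$. This again contradicts (\ref{s}).
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{comparison}.}

{\bf 1.} Suppose that $\max_{\bar\Omega}(u-v)=3\mu>0$. There is $\delta>0$ such
that, for $x,y\in\bar\Omega$:
\begin{equation}\label{free}
|x-y|\leq\delta~\mbox{ and }~u(x)-v(y)\geq\mu\quad\Rightarrow\quad(x,y)\mbox{ is free.}
\end{equation}
Indeed, for small $\delta$ the uniform continuity of the obstacles gives:
$$u(x)\geq\Psi_1(y)+\mu>\Psi_1(x),\qquad v(y)\leq\Psi_2(x)-\mu<\Psi_2(y).$$
If $x$ or $y$ could lie on $\partial\Omega$ for arbitrarily small $\delta$,
then compactness and semicontinuity would produce a boundary point where
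$u-v\geq\mu$. This proves (\ref{free}).

Fix $\lambda$ so small that $u\leq w\leq u+\mu$, and then $K$ so large that
$K\delta^2/4\geq\sup w-\inf v$. Since $\sup w-\inf v\geq 3\mu$, the radius
$\rho=\sqrt{\mu/K}$ is at most $\delta/2$. For $|a|<\rho$, define:
$$S(a)=\max_{\bar\Omega\times\bar\Omega}\Phi_a.$$
Testing on the diagonal gives $S(a)\geq 3\mu-K|a|^2\geq 2\mu$. Every maximum
point $(x,y)$ of $\Phi_a$ therefore satisfies $|x-y-a|\leq\delta/2$ and
$u(x)-v(y)\geq\mu$. It is free by (\ref{free}), and so $x-y=a$ by Lemma
\ref{key}. Evaluating $\Phi_b$ at this point, we obtain:
$$\forall a,b\in B_\rho(0)\qquad S(b)\geq S(a)-K|a-b|^2.$$
By symmetry $|S(a)-S(b)|\leq K|a-b|^2$, so $S$ is constant in $B_\rho(0)$. In
particular:
\begin{equation}\label{flat}
\forall x,y\in\bar\Omega\qquad|x-y|<\rho\quad\Rightarrow\quad w(x)-v(y)\leq S(x-y)=S(0).
\end{equation}

\smallskip

{\bf 2.} Let $Z=\{x\in\bar\Omega;~w(x)-v(x)=S(0)\}$. By Step 1 with $a=0$, this
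is the set of maximum points of the upper semicontinuous function $w-v$, so it
is nonempty and compact. We show that $Z$ is also open in $\R^N$, which is
impossible.

Let $x_0\in Z$. The pair $(x_0,x_0)$ maximizes $\Phi_0$, so it is free. Taking
$y=x_0$ in (\ref{flat}), we see that $w$, and hence $u$, has a local maximum at
$x_0$. Put $M=u(x_0)$, and choose $m_0<M$ and a ball
$B_{3R}(x_0)\subset\Omega$ in which $u\leq M$ and $\Psi_1\leq m_0$. Suppose
that $u(z)<M$ for some $z\in B_R(x_0)$, and let $r=|x_0-z|$. By upper
semicontinuity, $u\leq m$ in $\bar B_{\kappa r}(z)$ for some $m\in(m_0,M)$ and
$\kappa\in(0,1)$. Lemma \ref{barrier} then gives $u(x_0)<M$, which is false.
Hence $u$ is constant near $x_0$.

Taking $x=x_0$ in (\ref{flat}) shows that $-v$ has a local maximum at $x_0$.
The same argument, with $-v$ and $-\Psi_2$ in place of $u$ and $\Psi_1$, shows
that $v$ is constant near $x_0$. Thus $Z$ contains a neighbourhood of $x_0$.
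\qed

\end{document}
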